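\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\def\Or{\mathrm{O}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PSp{\mathrm{PSp}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\Mon{\mathrm{Mon}}
\def\disc{\operatorname{disc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the $(2,3)$-generation of orthogonal groups]{An elementary proof of the $(2,3)$-generation\\ of finite orthogonal groups in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\Omega_n^\epsilon(q)$ is $(2,3)$-generated for every odd $q$, every type $\epsilon$ and every $n\geq 9$ other than $10$ and $14$. This contains a theorem of Pellegrini and Tamburini Bellani, which covers one type in each of these dimensions. The proof uses no classification of subgroups and no machine computation.
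\end{abstract}

\keywords{Orthogonal group; Siegel transformation; generation}
\subjclass[2020]{20G40, 20F05}

\maketitle

\section{Introduction}

We call a group $(2,3)$-generated when it has a generating pair $x,y$ with $x$ of order $2$ and $y$ of order $3$. Such a group is a quotient of the modular group $\PSL_2(\Z)$. Liebeck and Shalev \cite{LS} proved by probabilistic methods that only finitely many finite simple classical groups lack this property, once the families $\PSp_4(2^f)$ and $\PSp_4(3^f)$ are set aside. For orthogonal groups, explicit generators were found in large rank in \cite{TW,TWG}, in dimension $7$ in \cite{P7} and in dimension $8$ in \cite{PT8}.

Pellegrini and Tamburini Bellani \cite[Theorem 1.1]{PT} then established the $(2,3)$-generation, for $q$ odd, of
\begin{itemize}
\item[(i)] $\Omega_{2k+1}(q)$ for $k\geq 4$;
\item[(ii)] $\Omega_{4k}^+(q)$ for $k\geq 3$;
\item[(iii)] $\Omega_{4k+2}^+(q)$ for $k\geq 4$, $q\equiv 1 \pmod 4$;
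\item[(iv)] $\Omega_{4k+2}^-(q)$ for $k\geq 4$, $q\equiv 3 \pmod 4$.
\end{itemize}
Their proof proceeds by excluding maximal subgroups. It depends on the lists in \cite{BHR,KL}, on the Guralnick--Saxl classification of irreducible groups containing a bireflection \cite{GS}, and on computations of determinants, traces and orders of words in the generators. We give a direct proof of the following result, which includes (i)--(iv).

\begin{theorem}\label{main}
Let $q$ be odd and let $n\geq 9$, with $n\neq 10,14$. Then $\Omega_n^\epsilon(q)$ is $(2,3)$-generated, for every type $\epsilon$.
\end{theorem}

Thus, among the groups of odd characteristic listed as open in \cite{PT}, only those of dimension $10$ and $14$ are left.

The method is as follows. Our generators $x,y$ are designed so that a power of $xy$ is a short signed cycle of orthonormal vectors. A few conjugates of this cycle generate a group containing $\Alt(7)$, which lets us remove the permutation parts of $x$ and $y$. We then find one Siegel transformation, and obtain all the others from it. The only outside inputs are textbook facts on orthogonal groups \cite{T} and Zsigmondy's theorem.

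Several ingredients come from earlier work. The factorization of each generator into two commuting parts is used in \cite{PT}, and our construction in Section \ref{gen} extends a $3$-dimensional block of \cite[Section 3]{PT}, with an operator in place of a scalar. Extracting a short cycle as a power of a word is the device of Higman and Conder \cite{C}. Subgroups of permutation matrices and root elements appear in the constructions of \cite{DV,TW,TWG}. No result of these papers is used below.

Section \ref{crit} contains a generation criterion valid in all cases. The generators for $n\neq 11$ are defined in Section \ref{gen}. We check the criterion for $n\geq 12$ in Section \ref{large}, and for $n\in\{9,11\}$ in Section \ref{small}.

\section{Preliminary results}\label{prel}

Throughout, $q=p^f$ with $p$ an odd prime, and maps act on the left. A \emph{quadratic space} is a finite-dimensional $\F_q$-space with a nondegenerate symmetric bilinear form $(\,,\,)$. Its discriminant, written $\disc$, is the determinant of a Gram matrix modulo squares. Dimension and discriminant determine the space up to isometry. In even dimension the two discriminants give the two types $\epsilon=\pm$, and in odd dimension they give isomorphic groups.

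Let $V$ be a quadratic space of dimension $n\geq 9$. We use the following facts from \cite[Chapter 11]{T}. The group $\Omega(V)$ is perfect and has index $4$ in $\Or(V)$, so it contains every element of order $3$. It consists of the isometries with determinant $1$ and trivial spinor norm. Hence an involution lies in $\Omega(V)$ exactly when its $(-1)$-eigenspace has even dimension and square discriminant. Also, $\Omega(V)$ is generated by the \emph{Siegel transformations}
$$E(u,v):\; w\longmapsto w+(w,u)v-(w,v)u-\tfrac12 (v,v)(w,u)u,$$
where $u$ is singular, that is $(u,u)=0$, and $v\in u^\perp$. Writing $r_v$ for the reflection in $v$, one checks from the definition that, for $k\in\Or(V)$ and $\lambda\in\F_q$,
\begin{gather}
E(u,v)E(u,v')=E(u,v+v'),\qquad kE(u,v)k^{-1}=E(ku,kv),\label{E1}\\
E(u,\lambda v)=E(v,-\lambda u)\ \text{ if } (v,v)=0,\qquad E(u,v)=r_vr_{v+u}\ \text{ if } (v,v)=2.\label{E2}
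\end{gather}
The group $T_u=\{E(u,v)\mid v\in u^\perp\}$ depends only on the line $\langle u\rangle$.

\begin{lemma}\label{siegel}
If $u,u'$ are singular and $(u,u')\neq 0$, then $\langle T_u,T_{u'}\rangle=\Omega(V)$.
\end{lemma}

\begin{proof}
Let $K=\langle T_u,T_{u'}\rangle$. If $w,w'$ are singular and $(w,u)=(w',u)=1$, then $E(u,w'-w)$ maps $w$ to $w'$. So $T_w\leq K$ for every singular $w\notin u^\perp$. Now let $w\in u^\perp$ be singular and nonzero. Take a vector orthogonal to neither $u$ nor $w$, and add a multiple of $u$ to obtain a singular vector $v$ with the same property. Then $T_v\leq K$, and the first step applied to the pair $v,u$ gives $T_w\leq K$.
\end{proof}

For a power $Q$ of $p$, let $\xi_Q$ generate the subgroup of $\F_Q^*$ formed by the elements of order prime to $3$. This subgroup has odd index, so $\xi_Q$ is a nonsquare.

\begin{lemma}\label{field}
Let $Q=p^m$ and $\xi=\xi_Q$. Then $\F_p[\xi]=\F_Q$. Moreover $\F_p[\xi^2]=\F_Q$, except possibly when $m=2$ and $p\equiv 2\pmod 3$.
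\end{lemma}

\begin{proof}
The case $m=1$ is trivial. If $m\geq 3$, Zsigmondy's theorem \cite{Z} provides a prime $\ell$ that divides $p^m-1$ but no $p^i-1$ with $1\leq i<m$. As $\ell\equiv 1\pmod m$, we have $\ell\geq 5$. So $\langle\xi^2\rangle$ contains an element of order $\ell$, which lies in no proper subfield. If $m=2$, the nonsquare $\xi$ is not in $\F_p$. Furthermore, $\xi^{2(p-1)}=1$ forces $p+1=2\cdot 3^i$ with $i\geq 1$.
\end{proof}

We will also use the following remark. If the diagonal blocks of a block triangular matrix over $\F_q$ have orders dividing $m$, then the order of the matrix divides $m$ times a power of $p$.

\section{A generation criterion}\label{crit}

From now on
$$V=V_0\perp U,\qquad V_0=\langle e_1,\ldots,e_6\rangle,\qquad e_7\in U,$$
where $e_1,\ldots,e_7$ are orthonormal. An isometry of a nondegenerate subspace is extended to $V$ by the identity on the orthogonal complement. In this way $\Or(V)$ contains $\Or(U)$, the group $\Sym(7)$ of permutations of $e_1,\ldots,e_7$, and the group $\Mon(7)$ of their signed permutations. We write signed permutations as cycles of vectors: for instance, $(e_2,-e_5)$ interchanges $e_2$ and $-e_5$. The derived subgroup $\Mon(7)'$ has index $4$, and is generated by $\Alt(7)$ and the even sign changes $r_{e_i}r_{e_j}$.

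\begin{lemma}\label{key}
Let $G\leq\Or(U)$. Suppose that the orbit $Ge_7$ contains $e_7+g$, where $g$ is singular and the orbit $Gg$ spans $U$ over $\F_p$. Then $K=\langle\Sym(7),G\rangle$ contains $\Omega(V)$.
\end{lemma}

\begin{proof}
As $e_7+g$ has norm $1$, the vector $g$ is orthogonal to $e_7$, so $\Sym(7)$ fixes it. By \eqref{E1},
$$L=\{v\in g^\perp\mid E(g,v)\in K\}$$
is an additive group, invariant under the stabilizer of $g$ in $K$. We show that $L=g^\perp$.

The group $K$ contains the transposition $r_{e_7-e_1}$ and its $G$-conjugate $r_{e_7-e_1+g}$. So $L$ contains $e_7-e_1$ by \eqref{E2}, and hence every $e_i-e_j$. The $\F_p$-span of $e_1-e_2$, $e_3-e_4$, $e_5-e_6$ is nondegenerate of dimension $3$. It therefore contains singular vectors $h,h'$ with $(h,h')=1$, and these lie in $L$.

Now $E(h,g)=E(g,-h)\in K$. Since $G$ fixes $h$, \eqref{E1} gives $E(h,u)\in K$ for all $u\in U$. Taking $u\in\F_qg$ and using \eqref{E2}, we get $\F_qh\subseteq L$. If $u\in U\cap g^\perp$, then $E(h,u)$ fixes $g$ and maps $h'$ to $h'+u-\frac12(u,u)h$, whence $u\in L$. In particular $\F_qe_7\subseteq L$, and applying $\Sym(7)$ gives $V_0\subseteq L$. Thus $L=g^\perp$, that is, $T_g\leq K$.

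Finally, $Gg$ spans $U$, so some $g'\in Gg$ is not orthogonal to $g$. As $T_{g'}\leq K$, Lemma \ref{siegel} applies.
\end{proof}

All our generators have the form
\begin{equation}\label{xy}
x=s\,x_0,\qquad y=t\,y_0,\qquad t=(e_1,e_2,e_3)(e_4,e_5,e_6).
\end{equation}
Here $s\in\Mon(7)$ is an involution, and $x_0,y_0\in\Or(U)$ satisfy $x_0^2=y_0^3=1$ and $x_0e_7=e_7$. In each product the factors commute, so $x$ has order $2$ and $y$ has order $3$. We put
$$H=\langle x,y\rangle,\qquad z=xy.$$

\begin{proposition}\label{criterion}
Let $\Sigma=\Mon(7)$ and $G=\langle x_0,y_0,r_{e_7}\rangle$. Then $H=\Omega(V)$, provided that:
\begin{itemize}
\item[(A)] $H$ contains $\Sigma'$;
\item[(B)] $G$ satisfies the hypothesis of Lemma \ref{key};
\item[(C)] the $(-1)$-eigenspace of $x$ has even dimension and square discriminant.
\end{itemize}
If $s\in\Sym(7)$, the same holds with $\Sigma=\Sym(7)$ and $G=\langle x_0,y_0\rangle$.
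\end{proposition}

\begin{proof}
Condition (C) gives $H\leq\Omega(V)$. Let $N$ be the subgroup of $\Sigma$ fixing each of $e_3,\ldots,e_7$. It is a $2$-group which centralizes $x_0$ and $y_0$, and $\Sigma=\Sigma'N$. For $\nu\in N$, the commutators $\nu x\nu^{-1}x^{-1}=\nu s\nu^{-1}s^{-1}$ and $\nu y\nu^{-1}y^{-1}=\nu t\nu^{-1}t^{-1}$ lie in $\Sigma'\leq H$. So $N$ normalizes $H$. The group $HN$ contains $\Sigma$, hence $x_0$ and $y_0$, and hence $\Omega(V)$ by Lemma \ref{key}. As $HN/H$ is a $2$-group and $\Omega(V)$ is perfect, $\Omega(V)\leq H$.
\end{proof}

For $n\neq 9$ we take $\Sigma=\Mon(7)$ and $s=s_\kappa$ with $\kappa=\pm1$, where
$$s_{1}=(e_1,e_4)(e_2,-e_5)(e_6,e_7),\qquad s_{-1}=s_1r_{e_3}.$$
Thus $s_\kappa e_3=\kappa e_3$. The $(-1)$-eigenspace of $s_\kappa$ has dimension $3$ or $4$, and discriminant $2$ in both cases. So $\kappa$ adjusts the parity in (C) without affecting the discriminant. Whatever $x_0$ and $y_0$ are, we have
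$$ze_2=\kappa e_3,\qquad ze_3=e_4,\qquad ze_4=-e_2.$$
Hence $z$ preserves $Z=\langle e_2,e_3,e_4\rangle$ and $Z^\perp$.

\begin{lemma}\label{cycle}
Let $s=s_\kappa$. If the order of $z$ on $Z^\perp$ is prime to $3$, then $H$ contains $\Mon(7)'$.
\end{lemma}

\begin{proof}
On $Z$ the element $z$ acts as $-\kappa\delta_0$, where $\delta_0=(e_2,-e_3,\kappa e_4)$. So $\delta_0$ is a power of $z$. Conjugating successively by $y$, $y$ and $x$, we find in $H$ the elements
$$\delta_1=(e_3,-e_1,\kappa e_5),\qquad \delta_2=(e_1,-e_2,\kappa e_6),\qquad \delta_3=(e_4,e_5,\kappa e_7).$$
The group $\langle\delta_0,\ldots,\delta_3\rangle$ lies in $\Mon(7)'$ and induces $\Alt(7)$ on the lines $\langle e_i\rangle$. So it suffices to show that it contains $r_{e_1}r_{e_2}$. Now $\langle\delta_0,\delta_1\rangle$ and $\langle\delta_0,\delta_2\rangle$ are the alternating groups on
$$\{e_1,e_2,-e_3,\kappa e_4,-\kappa e_5\}\quad\text{and}\quad\{-e_1,e_2,-e_3,\kappa e_4,-\kappa e_6\}.$$
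They contain $(e_1,e_2)(-e_3,\kappa e_4)$ and $(-e_1,e_2)(-e_3,\kappa e_4)$ respectively, and the product of these two elements is $r_{e_1}r_{e_2}$.
\end{proof}

\section{Generators for $n\in\{9,12,13\}$ and for $n\geq 15$}\label{gen}

Write $n=3j+6+c$ with $c\in\{0,1,2\}$. The following table, in which the $e_i$ are orthonormal, defines quadratic spaces $P_0\leq D_0$ and an isometry $\sigma$ of $D_0$.
\begin{center}
\begin{tabular}{c|lll}
$c$ & $D_0$ & $P_0$ & $\sigma$\\\hline
$0$ & $\langle e_7\rangle$ & $\langle e_7\rangle$ & $1$\\
$1$ & $\langle e_7,e_8\rangle$ & $\langle e_7-e_8\rangle$ & $1$\\
$2$ & $\langle e_7,e_8,e_9,e_{10}\rangle$ & $\langle e_7-e_8,e_9\rangle$ & $(e_9,e_{10})$
\end{tabular}
\end{center}
Let $R$ be a quadratic space of dimension $j-\dim P_0$. For the values of $n$ in this section, $R=0$ only when $n=9$. Put $D=D_0\perp R$ and $P=P_0\perp R$, and let $\sigma$ act on $R$ as the scalar $(-1)^{n+1}$. Define
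$$U=D\perp(P^+\oplus P^-),$$
where $P^\pm=\{u^\pm\mid u\in P\}$ are totally singular copies of $P$, paired by $(u^+,v^-)=-2(u,v)$. Then $V=V_0\perp U$ has dimension $n$ and
\begin{equation}\label{discV}
\disc V=(-1)^j\disc R.
\end{equation}

For $u\in P$ put $u^0=u^++u^-+2u$. The three copies $P^+,P^-,P^0$ of $P$ are totally singular, and any two of them are paired by $-2(u,v)$. So there is an isometry $y_0$ of order $3$, trivial on $D\cap P^\perp$, such that
$$y_0:\quad u^+\mapsto u^-\mapsto u^0\mapsto u^+.$$
Let $\pi$ be the orthogonal projection of $V_0\perp D$ onto $P$, and let $\rho=1-2\pi$. For $w\in V_0\perp D$ we have
\begin{equation}\label{y0}
y_0w=\rho w-(\pi w)^-,\qquad y_0^{-1}w=\rho w-(\pi w)^+.
\end{equation}
Note that $\rho e_7=-e_7$ if $c=0$, while $\rho$ interchanges $e_7$ and $e_8$ if $c>0$.

The parameter of the construction is an invertible self-adjoint operator $\alpha$ on $P$. It defines the isometric involution
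$$x_0:\quad u^-\mapsto(\alpha u)^+,\qquad u^+\mapsto(\alpha^{-1}u)^-,\qquad w\mapsto\sigma w\quad(w\in D),$$
which fixes $e_7$. Let $x,y$ be as in \eqref{xy}, for any involution $s\in\Mon(7)$.

\begin{lemma}\label{block}
The following hold.
\begin{itemize}
\item[(1)] The $(-1)$-eigenspace of $x$ is the orthogonal sum of those of $s$ and $\sigma$ and of a space of dimension $j$ and discriminant $\det\alpha\cdot\disc P$.
\item[(2)] With respect to $V=P^+\oplus(V_0\perp D)\oplus P^-$, the element $z$ is block triangular, with diagonal blocks $\alpha$, $\bar z=s\sigma t\rho$ and $\alpha^{-1}$.
\item[(3)] If $(1-\alpha)\pi e_7$ generates $P$ as an $\F_p[\alpha]$-module, then {\rm (B)} holds for $G=\langle x_0,y_0,r_{e_7}\rangle$. When $c=0$, it also holds for $G=\langle x_0,y_0\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The third summand consists of the vectors $u^--(\alpha u)^+$, and carries the form $4(u,\alpha v)$.

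(2) For $u\in P$ and $w\in V_0\perp D$ we have
$$zu^+=(\alpha u)^+,\qquad zw=\bar zw-(\alpha\pi w)^+,\qquad zu^-=(\alpha^{-1}u)^-+2s\sigma u+(\alpha u)^+.$$

(3) Let $u=\pi e_7$. Since $\sigma$ fixes $\rho e_7$, \eqref{y0} gives
$$x_0y_0e_7=\rho e_7-(\alpha u)^+=y_0^{-1}e_7+(u-\alpha u)^+.$$
Thus $y_0x_0y_0e_7=e_7+g$, where $g=(u-\alpha u)^-$ is singular. The $\F_p$-span of $Gg$ contains $(u-\alpha u)^+$. It therefore contains $P^+$, on which $x_0y_0$ acts as $\alpha$. Applying $y_0$, we see that it contains $P^-$, $P^0$ and so $P$. If $c=0$, then $P=D$. In general $P+r_{e_7}P+x_0P=D$.
\end{proof}

\section{The case $n\in\{12,13\}$ or $n\geq 15$}\label{large}

Here $j\geq 2$ and $R\neq 0$. If $n$ is odd, we choose $R$ with nonsquare discriminant. If $n$ is even, $R$ is arbitrary, so both types of $V$ occur by \eqref{discV}.

\begin{proposition}\label{prop-large}
For suitable $\kappa$ and $\alpha$, the choice $s=s_\kappa$ gives $H=\Omega(V)$.
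\end{proposition}

\begin{proof}
Choose $\kappa$ so that $\det x=1$. By Lemma \ref{block}(1), condition (C) then just prescribes the square class of $\det\alpha$. This is the class of $2$ when $n=12$, and the nonsquare class when $n=13$.

Let $Q=q^j$ and $\xi=\xi_Q$. The forms $\mathrm{Tr}_{\F_Q/\F_q}(buv)$ on $\F_Q$, with $b\in\F_Q^*$, take both discriminants, because the norm is surjective. So we may identify $P$ with $\F_Q$ in such a way that multiplications are self-adjoint. Multiplication by $\xi$ has nonsquare determinant. Let $\alpha$ be multiplication by $\xi$ or by $\xi^2$, whichever satisfies (C).

By Lemma \ref{field} we have $\F_p[\alpha]=\F_Q$, except possibly when $n=12$, $q=p\equiv 2\pmod 3$ and $\det\alpha$ has to be a square. In that case we change $\alpha$. The plane $P$ has $p+1\geq 6$ lines, so it has an orthogonal basis containing no multiple of $e_7$. We let $\alpha$ be diagonal in this basis, with two distinct nonsquares as eigenvalues.

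In all cases $\alpha$ has order prime to $3$, and $(1-\alpha)\pi e_7$ generates $P$ over $\F_p[\alpha]$. So (B) holds by Lemma \ref{block}(3).

For (A) we use Lemma \ref{cycle}. The block $\bar z$ acts on $R$ as $\pm1$, and
$$\begin{array}{ll}
e_6\mapsto e_1\mapsto-e_5\mapsto-e_7\mapsto e_6 & \text{if } c=0,\\
e_6\mapsto e_1\mapsto-e_5\mapsto-e_7\mapsto-e_8\mapsto-e_6 & \text{if } c=1,2,\\
e_{10}\mapsto e_9\mapsto-e_{10} & \text{if } c=2.
\end{array}$$
Hence the diagonal blocks of $z$ on $Z^\perp$ are $\alpha$, $\alpha^{-1}$ and a block of order dividing $20$. If $p\neq 3$, the order of $z$ on $Z^\perp$ is therefore prime to $3$.

If $p=3$, it suffices to show that no two of these semisimple blocks share an eigenvalue, for then $z$ is semisimple on $Z^\perp$. The order $m$ of $\alpha$ is $Q-1$ or $(Q-1)/2$. If $Q=9$, then $q=3$ and $n\in\{12,13\}$, so $\det\alpha$ is a nonsquare and $m=8$. Thus, in every case, $m\nmid 20$ and $m>\sqrt Q+1$. The first property separates $\alpha^{\pm1}$ from the middle block. If $\alpha$ and $\alpha^{-1}$ shared an eigenvalue, some automorphism of $\F_Q=\F_p[\alpha]$ would invert $\alpha$. It would have order $2$, giving $\alpha^{\sqrt Q+1}=1$, against the second property.

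So (A) holds, and Proposition \ref{criterion} applies.
\end{proof}

\section{The case $n\in\{9,11\}$}\label{small}

In this section we abbreviate $e_7^\pm$ to $e^\pm$.

\begin{proposition}\label{prop-9}
The group $\Omega_9(q)$ is $(2,3)$-generated.
\end{proposition}

\begin{proof}
We use Section \ref{gen}, where now $D=P=\langle e_7\rangle$ and $\alpha$ is a scalar $a\in\F_q^*$. Our $s$ will be a product of three disjoint signed transpositions. By Lemma \ref{block}, conditions (B) and (C) then hold, for either choice of $\Sigma$, as soon as
\begin{equation}\label{a}
\F_p[a]=\F_q,\qquad a\neq 1,\qquad 2a\ \text{is a square}.
\end{equation}

\noindent\textbf{Case 1.} Some $a$ of order prime to $3$ satisfies \eqref{a}. Take $s=(e_1,e_4)(e_2,e_5)(e_6,e_7)$ and $\Sigma=\Sym(7)$. Then $z$ acts on $Z$ as $(e_2,e_3,e_4)$, and
$$\bar z:\quad e_6\mapsto e_1\mapsto e_5\mapsto e_7\mapsto-e_6.$$
The order of $z$ on $Z^\perp$ is prime to $3$. This is clear from Lemma \ref{block}(2) if $p\neq 3$. If $p=3$, then $a^4\neq-1$, since otherwise $q=9$ and $2a$ would be a nonsquare. So $Z^\perp$ is the orthogonal sum of a $4$-space on which $z^4=-1$ and a nondegenerate $z$-invariant plane. The orthogonal group of this plane has order $2(q\pm1)$, which is prime to $3$.

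Therefore $H$ contains $(e_2,e_3,e_4)$. Its successive conjugates by $y$, $y$ and $x$ are $(e_3,e_1,e_5)$, $(e_1,e_2,e_6)$ and $(e_4,e_5,e_7)$. These four cycles generate $\Alt(7)$, so (A) holds.

\smallskip
\noindent\textbf{Case 2.} No such $a$ exists. Then $2$ is a square, as otherwise $a=\xi_q$ would do. Since $a=\xi_q^2$ also fails, Lemma \ref{field} leaves two possibilities. Either $q=p^2$ with $p\equiv 2\pmod 3$, or $\xi_q=-1$. In the latter case $q=p=2\cdot3^i+1$, and $i\geq 1$ because $2$ is a square. In both cases an element $a$ of order $3$ satisfies \eqref{a}.

Take $s=(e_1,e_5)(e_2,-e_4)(e_6,e_7)$ and $\Sigma=\Mon(7)$. Then $z$ acts on $\langle e_1,e_4\rangle$ as the quarter turn $e_4\mapsto e_1\mapsto-e_4$. On $\langle e_1,e_4\rangle^\perp$ it has odd order, its diagonal blocks being $a$, $(e_2,e_3,e_5,e_7,-e_6)$ and $a^{-1}$. So $H$ contains the quarter turn of $\langle e_1,e_4\rangle$. Conjugating successively by $y,y,x,y$, we obtain quarter turns of
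$$\langle e_2,e_5\rangle,\qquad\langle e_3,e_6\rangle,\qquad\langle e_3,e_7\rangle,\qquad\langle e_1,e_7+e^-\rangle.$$
The squares of the last two are $r_{e_3}r_{e_7}$ and $r_{e_1}r_{e_7+e^-}$, and the square of their product is $(r_{e_7}r_{e_7+e^-})^2$. This element fixes $e_1$ and $e^-$ and maps $e_7$ to $e_7-4e^-$, so one of its powers maps $e_7+e^-$ to $e_7$. Hence $H$ contains a quarter turn of $\langle e_1,e_7\rangle$ and, conjugating by $x$, one of $\langle e_5,e_6\rangle$.

We now have a quarter turn for each consecutive pair in the list $e_4,e_1,e_7,e_3,e_6,e_5,e_2$. These generate a subgroup of $\Mon(7)$ which induces $\Sym(7)$ on the lines $\langle e_i\rangle$ and contains all even sign changes. It has index at most $2$, so (A) holds.
\end{proof}

\begin{proposition}\label{prop-11}
The group $\Omega_{11}(q)$ is $(2,3)$-generated.
\end{proposition}

\begin{proof}
Take $s=s_{-1}$. We define $x_0,y_0$ on a space $U$ of dimension $5$, and check (B), (C) and the hypothesis of Lemma \ref{cycle}.

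\smallskip
\noindent\textbf{Case $p\geq 5$.} Let $U$ be the space of quartic forms in $X,Y$, with its $\SL_2(q)$-invariant bilinear form. The nonzero products of monomials are
$$(X^4,Y^4)=6,\qquad(X^3Y,XY^3)=-\tfrac32,\qquad(X^2Y^2,X^2Y^2)=1.$$
Put $e_7=X^2Y^2$ and
$$u_1=X^4+2X^3Y,\qquad u_2=X^4,\qquad v_1=-2XY^3,\qquad v_2=Y^4+2XY^3.$$
The planes $F=\langle u_1,u_2\rangle$ and $\langle v_1,v_2\rangle$ are totally singular, and $(u_i,v_k)$ is $6$ for $i=k$ and $0$ otherwise. Let $y_0$ be the substitution $X\mapsto Y$, $Y\mapsto-X-Y$, of order $3$. Then
$$y_0u_1=-v_2,\qquad y_0u_2=v_1+v_2,\qquad y_0e_7=e_7+v_2.$$
For $\lambda,\mu\in\F_q^*$, let $x_0$ fix $e_7$ and interchange $v_1$ with $\lambda u_1$ and $v_2$ with $\mu u_2$. Its $(-1)$-eigenspace is a plane of discriminant $\lambda\mu$. Both $x_0y_0$ and $z$ act on $F$ by the matrix
$$M=\begin{pmatrix}0&\lambda\\-\mu&\mu\end{pmatrix},$$
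whose trace and determinant can be any nonzero scalars. We choose them so that $2\det M$ is a square, as follows.
\begin{itemize}
\item If $q\equiv 2\pmod 3$, the eigenvalues are $\xi,\xi$ or $\xi,\xi^2$, where $\xi=\xi_q$. The trace is nonzero, since $\xi$ has order $q-1\geq4$.
\item If $q\equiv 1\pmod 3$, they are $\eta,\eta^q$, where $\eta$ is $\xi_{q^2}$ or its square. The trace is nonzero, since $\eta^{q-1}$ has order at least $(q+1)/2\geq 4$.
\end{itemize}
Then (C) holds and $M$ has order prime to $3$. By Lemma \ref{field}, the minimal polynomial of the nonscalar matrix $M$ over $\F_p$ has degree $2f$; note that $\xi$ and $\xi^2$ have different orders, so they are not conjugate. Thus $\F_p[M]=\F_q[M]$.

For (B), take $g=v_2$. The $\F_p$-span of $Gg$ contains $u_1$, and hence $\F_q[M]u_1=F$. So it contains $F+y_0F+y_0^2F$, which is $U$ because $X^2Y^2$ has coefficient $6$ in $(X+Y)^4$.

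Finally, modulo $F$ we have $z:e_6\mapsto e_1\mapsto-e_5\mapsto-e_7\mapsto-e_6$. So $z$ is block triangular on $Z^\perp$, with diagonal blocks $M$, a block of order $8$ and the contragredient of $M$. Its order there is prime to $3$.

\smallskip
\noindent\textbf{Case $p=3$.} Let $U=\langle e_7,e^+,e^-\rangle\perp\langle d^+,d^-\rangle$. The first summand and the action of $y_0$ on it are as for $n=9$. The vectors $d^\pm$ are singular and fixed by $y_0$, with $(d^+,d^-)=(e^+,e^-)$. For $a\in\F_q$ with $\F_3[a]=\F_q$, define the isometric involution
$$x_0:\quad e_7\mapsto e_7,\qquad e^+\leftrightarrow d^+,\qquad e^-\mapsto d^-+ae^+,\qquad d^-\mapsto e^--ad^+.$$
Its $(-1)$-eigenspace is a plane containing the singular vector $e^+-d^+$, so it has discriminant $-1$. As $-2=1$, condition (C) holds.

We have $r_{e_7}y_0e_7=e_7-e^-$. Let $\Lambda$ be the $\F_3$-span of $Ge^-$. The identity
$$y_0(1+r_{e_7})\,y_0\,(y_0-1)\,x_0\,e^-=2ae^-$$
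shows that $\Lambda$ contains $\F_3[a]e^-=\F_qe^-$. Applying powers of $y_0$ and then $x_0$ gives $\Lambda=U$, so (B) holds.

It remains to choose $a$ so that $z$ is semisimple on $Z^\perp$. Put $v=e_6$ and $w=d^+$. Then
$$\begin{array}{lll}
zv=e_1, & z^2v=-e_5, & z^3v=-e_7,\\
zw=e^+,\quad & z^2w=d^-+ae^+,\quad & z^3w=e^--aw+az^2w.
\end{array}$$
With $v$ and $w$, these vectors form a basis of $Z^\perp$. One more application of $z$ gives
$$(z^4-1)v=z^2w,\qquad(z^4-az^3-z^2+az-1)w=2v.$$
So the characteristic polynomial of $z$ on $Z^\perp$ is
$$(T^4-1)(T^4-aT^3-T^2+aT-1)-2T^2=T^4\psi(T+T^{-1}),$$
where $\psi(\tau)=\tau^4+\tau^2-1+a(\tau-\tau^3)$. Since $\psi(\pm2)=1$, it has distinct roots whenever $\psi$ does.

If $\tau$ is a repeated root of $\psi$, then $\psi'(\tau)=0$ gives $a=\tau-\tau^3$. Hence $a^2=1-\tau^2-\tau^4$ and $\tau^6-\tau^4-\tau^2-1=0$. This excludes at most six values of $a$. None of them lies in $\F_9$: indeed $T^3-T^2-T-1$ is irreducible over $\F_3$, so $\tau^2$, and with it $a^2$, has degree $3$. For $q\geq 27$, more than six elements generate $\F_q$. So a suitable $a$ always exists.
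\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{prop-9} and \ref{prop-11} settle $n=9$ and $n=11$. Proposition \ref{prop-large} settles $n\in\{12,13\}$ and $n\geq 15$, and by \eqref{discV} it covers both types when $n$ is even.
\end{proof}

\end{document}
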